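\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\SB}{\mathfrak B}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\mathsf d}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Sharp growth of Barron norms]{Sharp Growth in the Number of Electrons of Barron Norms of Coulombic Ground States}
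\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J10, 41A63; Secondary 35B65, 65N25, 81V55}
\keywords{Coulomb Hamiltonian, Barron space, Slater determinant, mixed regularity, Pauli principle, complexity}

\begin{document}

\begin{abstract}
We bound the cost of representing a molecular ground state in terms of the number $N$ of electrons. For neutral molecules with bounded nuclear charges and separated nuclei, in arbitrary geometry, the Barron norm generated by Slater determinants is at most $C^N$ in every Sobolev order $s<1$. The mixed Sobolev norms of order below $3/4$ obey the same bound. Consequently $C^N\varepsilon^{-1}\log^2(2/\varepsilon)$ determinants give the total energy to within $\varepsilon$, and the continuum ground-state energy can be computed deterministically in time $2^{O(N)}\varepsilon^{-O(1)}$. Helium clusters show that the exponential growth of the norm cannot be avoided. They also show that the spectral Barron norms, isotropic or mixed, can exceed $N^{N/20}$.
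\end{abstract}

\maketitle

\section{Introduction}

A molecule with $N$ electrons and $L$ clamped nuclei, of charges $Z_\nu$ and positions $R_\nu$, is described in atomic units by
\begin{equation}\label{eq:H}
H=-\frac12\sum_{i=1}^N\Delta_{x_i}+V,\qquad
V(x)=-\sum_{i=1}^N\sum_{\nu=1}^L\frac{Z_\nu}{\abs{x_i-R_\nu}}+\sum_{i<j}\frac1{\abs{x_i-x_j}} .
\end{equation}
We let $H$ act on antisymmetric functions with two spin states and write $E$ for the bottom of its spectrum. Much of the regularity theory of $H$ is aimed at one question: how many parameters are needed to describe a ground state when $N$ is large? Chemistry asks for a fixed error in the \emph{total} energy, so the error per electron must shrink as the molecule grows.

The mixed Sobolev estimates of Yserentant \cite{Y04,Y10}, Kreusler and Yserentant \cite{KY}, and Meng \cite{Meng} give convergence rates that do not depend on $N$; see Griebel and Hamaekers \cite{GH} for a recent account. The constants do depend on $N$. The estimates of \cite{Y10} hold at a frequency scale that is a power of $N$, which costs a factor $e^{O(N\log N)}$ in atomic units. Full configuration interaction meets the same factor: with a number of orbitals polynomial in $N/\varepsilon$ (see \cite{Berry} for basis-set bounds), it uses $e^{O(N\log(N/\varepsilon))}$ determinants. A fixed number of orbitals per atom would give $e^{O(N)}$ determinants, but leaves an error that grows with the molecule.

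A Barron estimate bounds the error of an $n$-term approximation by $n^{-1/2}$ times a norm \cite{Barron}. Yserentant \cite{Y25} and Ming and Yu \cite{MY25} showed that the spectral Barron norms of order $s<1$ of electronic eigenfunctions are finite. Ming and Yu \cite{MY26} found the sharp range of coordinate-product weights, and Jastrow quotients were treated in \cite{Ehr,MYJ}. The growth of these norms with $N$ is not determined in those works. The paper \cite{MY26} ends by asking whether architectures adapted to the product structure can lower the number of parameters. Abrahamsen and Lin \cite{AL} obtained a factorial gain from sums of determinants, in terms of the Barron norm of the target.

We determine the growth in $N$ for neutral molecules with bounded charges and separated nuclei. The results are the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The Barron norm generated by Slater determinants and the weighted mixed Sobolev norms of a ground state are at most $C^N$, uniformly in the geometry. No spectral gap or decay rate is assumed.
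\item The total energy is approximated to within $\varepsilon$ by $C^N\varepsilon^{-1}\log^2(2/\varepsilon)$ determinants, and is computable in time $2^{O(N)}\varepsilon^{-O(1)}$. To our knowledge, no bound of order $2^{O(N)}$ was known for either quantity.
\item The determinantal norm does grow exponentially on helium clusters. On the same clusters every spectral Barron norm grows superexponentially.
\end{enumerate}
Thus the ``exponential wall'' described by Kohn \cite{Kohn} is no worse than exponential in the complete basis set limit. For unrestricted nuclear configurations the continuum energy problem was recently shown to be QMA-hard \cite{OAI1}; we do not claim that those instances lie in our class.

Several tools are classical. We use the Hubbard--Stratonovich transformation \cite{Hub}, in the form in which a determinant evolves by random one-body maps \cite{JC}, and Onsager's screening charges \cite{Ons}. The smoothing argument is modelled on those of Nash \cite{Nash} and of Davies and Simon \cite{DS}. The use of neutrality in Section~\ref{sec:loc} descends from the Benguria--Lieb argument \cite{Lieb}; see \cite{OAI2} for recent uniform bounds on excess charge and atomic radii. The two main new estimates are a product-weighted Coulomb inequality and a localization inequality, both with errors linear in $N$.

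Section~\ref{sec:main} states the results. Section~\ref{sec:op} proves the weighted Coulomb inequality, and Section~\ref{sec:gain} turns it into a gain for a parabolic propagator. Section~\ref{sec:loc} localizes the electrons. The ground-state theorems are proved in Section~\ref{sec:proof} and the sharpness statements in Section~\ref{sec:sharp}. Section~\ref{sec:concl} lists open questions, and Appendix~\ref{app} derives the approximation corollaries.

\section{Setting and main results}\label{sec:main}

Fix an integer $z\geq1$ and a length $d_0>0$. We call a molecule \emph{admissible} if
\begin{equation}\label{eq:adm}
Z_\nu\in\{1,\dots,z\},\qquad \abs{R_\mu-R_\nu}\geq d_0\quad(\mu\neq\nu),\qquad N=\sum_\nu Z_\nu .
\end{equation}
Then $E$ is an isolated eigenvalue \cite{Zh}, and $\psi$ denotes any normalized ground state. The constants $C,c>0$ depend only on $z$, $d_0$ and the exponent $\alpha$ below. They never depend on $N$, $L$ or the nuclear positions.

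Norms without a subscript are $L^2$ norms or operator norms. We put $p=-i\nabla$ and $\langle p\rangle=(1+p^2)^{1/2}$. For an operator $A$ on $L^2(\R^3;\mathbb C^2)$, let $\Gamma(A)=A^{\otimes N}$ and $\dG(A)=\sum_iA^{(i)}$. A \emph{determinant} is a function $u_1\wedge\dots\wedge u_N$ with arbitrary orbitals $u_i$. Its norm is at most $\prod_i\norm{u_i}$, with equality for orthogonal orbitals.

\begin{definition}[Determinantal Barron norm]
For $s\geq0$, let $\norm[\SB^s]{\cdot}$ be the norm whose unit ball is the closed convex hull, in $H^s$, of the determinants $\Phi$ with $\norm[H^s]{\Phi}\leq1$.
\end{definition}

This is the usual construction of a Barron norm from a dictionary. The square of the $\SB^0$ norm is the number-conserving analogue of the Gaussian extent \cite{DK}. The unit ball is weakly closed, and Minkowski's integral inequality holds. If $\norm A\leq1$, then $\Gamma(A)$ is a contraction on $\SB^0$.

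\begin{theorem}[Exponential bound for the Barron norm]\label{thm:main}
For every admissible molecule and every $0\leq s<1$,
\[ \norm[\SB^s]{\psi}\leq\frac{C^N}{1-s}. \]
\end{theorem}

Let $\ds(x)=\min_\nu\abs{x-R_\nu}$, and let $U$ be the convolution of $\ds^{1/8}$ with a fixed smooth probability density supported in the unit ball. Then $U\geq0$, $\abs{U-\ds^{1/8}}\leq1$, and the derivatives of $U$ of each positive order are bounded by absolute constants. Put $\UU=\sum_iU(x_i)$.

\begin{theorem}[Exponential bound for mixed norms]\label{thm:mixed}
For every admissible molecule and every $0\leq\alpha<3/4$,
\[ \norm{\Gamma(\langle p\rangle^\alpha)\psi}+\norm{\Gamma(\langle p\rangle^\alpha)e^{\UU}\psi}\leq C^N . \]
\end{theorem}

The first theorem yields approximation at Barron's rate with a controlled constant. The second yields a linear space that is known in advance.

\begin{corollary}[Sums of determinants]\label{cor:det}
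For every $n\geq1$ there is a sum $\psi_n$ of $n$ determinants with
\[ \norm[H^1]{\psi-\psi_n}\leq C^Nn^{-1/2}\log(en). \]
For $0<\varepsilon\leq1$, some normalized sum of at most $C^N\varepsilon^{-1}\log^2(2/\varepsilon)$ determinants has energy at most $E+\varepsilon$.
\end{corollary}

\begin{corollary}[Single-exponential complexity]\label{cor:alg}
For $0<\varepsilon\leq1$ there is an explicit orthonormal family of at most $C^N\varepsilon^{-5}$ wavelet determinants whose lowest Ritz value lies in $[E,E+\varepsilon]$. For fixed $z$ and $d_0$, a deterministic algorithm computes $E$ to within $\varepsilon$, for admissible molecules with rational positions, in time $2^{O(N)}\varepsilon^{-O(1)}$ times a polynomial in the input length.
\end{corollary}

\subsection{Sharpness of the main results}

Let $\psi_\sigma$ be the spatial component of $\psi$ in which the first $N/2$ spins are up and the others are down.

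\begin{proposition}[Helium clusters]\label{prop:sharp}
Let $z\geq2$. For every sufficiently large even $N$ there is an admissible molecule with all $Z_\nu=2$ that has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm[\SB^0]{\psi}\geq e^{cN}$, and every combination of orthonormal determinants within $L^2$ distance $1/4$ of $\psi$ has at least $e^{cN}$ terms.
\item $\norm[L^1]{\widehat{\psi_\sigma}}\geq N^{N/20}$.
\end{enumerate}
\end{proposition}

Every mixed spectral Barron norm of \cite{MY26} dominates the norm in (ii). Theorem~\ref{thm:main} is therefore false for those norms.

\section{Weighted Coulomb operators}\label{sec:op}

There are $N^2$ Coulomb terms, and we need errors of order $N$. We first cancel the long-range part by screening and pass to a finite-dimensional model. The Pauli principle then controls the commutators of the interaction with a product weight. Throughout this section and the next, $\alpha\in(1/2,3/4)$ is fixed.

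\subsection{Screening and a finite model}

Let $\rho$ be the charge density that spreads $Z_\nu$ uniformly over $B(R_\nu,d_0/2)$ for each $\nu$. Put
\[ D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{\abs{x-y}}\dd x\dd y,\qquad v(x)=\sum_\nu\frac{Z_\nu}{\abs{x-R_\nu}}-\rho*\abs x^{-1}. \]

\begin{lemma}[Screening]\label{lem:screen}
We have $E+D(\rho)\leq CN$ and $\norm{vu}\leq C\norm[H^1]u$.
\end{lemma}

\begin{proof}
Let $Q=\sum_{\mu<\nu}Z_\mu Z_\nu/\abs{R_\mu-R_\nu}$. Newton's theorem gives $D(\rho)\leq Q+CL$. Form a determinant by placing $Z_\nu$ smooth radial orbitals, from a fixed orthonormal family, in the $\nu$th ball. By Newton's theorem its energy is at most $-Q+CL$. Finally, $0\leq v\leq z/\ds$, and $v$ vanishes outside the disjoint balls. Hardy's inequality on each ball gives the second bound.
\end{proof}

Consider the torus $\R^3/\ell\mathbb Z^3$, where $\ell\geq1$ is large depending on the molecule. We identify functions on it with functions on $[-\ell/2,\ell/2)^3$ extended by zero. Write $\sum'_k$ for $\ell^{-3}$ times the sum over $k\in(2\pi/\ell)\mathbb Z^3$, and $e_k$ for multiplication by $e^{ik\cdot x}$. Replace $\abs x^{-1}$ by the periodization $w_\ell=\sum'_k\widehat w(k)e^{ik\cdot x}$ of $\abs x^{-1}\mathbf 1_{\abs x<\ell/2}$. Its coefficients satisfy
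\begin{equation}\label{eq:what}
0\leq\widehat w(k)=4\pi\,\frac{1-\cos(\ell\abs k/2)}{\abs k^2}\leq C\min\{\abs k^{-2},\ell^2\}.
\end{equation}
This replacement defines $H_\ell$ and $v_\ell$, and it leaves $D(\rho)$ unchanged. We have $v_\ell=v$ for $\abs x\leq\ell/4$ and $\abs{v_\ell}\leq1$ elsewhere, so Lemma~\ref{lem:screen} applies to $v_\ell$. On the torus, $U$ is defined with the periodic distance. Set
\begin{equation}\label{eq:Hl}
\HH_\ell(t)=e^{(2-t)\UU}(H_\ell-E)e^{-(2-t)\UU}+\UU,\qquad 0\leq t\leq1 .
\end{equation}

Let $P$ project onto the momenta $\abs p\leq M$, and let $\HH(t)$ be the compression of $\HH_\ell(t)$ to the finite-dimensional space $\bigwedge^N\operatorname{Ran}P$. Until the end of Section~\ref{sec:gain}, all operators are compressed in this way, and all constants are independent of $\ell$ and $M$.

List the functions $\ell^{-3/2}\widehat w(k)^{1/2}\cos(k\cdot x)$ and $\ell^{-3/2}\widehat w(k)^{1/2}\sin(k\cdot x)$, for $\abs k\leq2M$, by an index $a$. Let $\phi_a$ be the compression of the $a$th function, let $c_a$ be its integral against $\rho$, and put $F_a=\dG(\phi_a)-c_a$. Then $\sum_a\phi_a\otimes\phi_a$ is the compressed pair interaction and $\sum_ac_a\phi_a=P(w_\ell*\rho)P$. Expanding $F_a^2$ gives
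\begin{equation}\label{eq:square}
\HH(t)=\frac12\sum_a\bigl(F_a^2-\dG(\phi_a^2)\bigr)+\dG(h)-D_M-E,\qquad D_M=\frac12\sum_ac_a^2\leq D(\rho),
\end{equation}
where $h$ is the compression of
\begin{equation}\label{eq:h}
\tfrac12p^2-v_\ell+U+s\bigl(\nabla U\cdot\nabla+\tfrac12\Delta U\bigr)-\tfrac12s^2\abs{\nabla U}^2,\qquad s=2-t .
\end{equation}
The adjoint $\HH(t)^*$ has the same form with $s$ replaced by $-s$.

\subsection{The antisymmetric gain}

Fix a vector $f\in\bigwedge^N\operatorname{Ran}P$. For a Fourier multiplier $b$ supported in $\abs p\leq M$, put
\[ \abs b_2=\Bigl(\sum\nolimits'_p\abs{b(p)}^2\Bigr)^{1/2},\qquad n(b)=\langle f,\dG(\abs b^2)f\rangle^{1/2}. \]

\begin{lemma}[Pauli bound]\label{lem:pauli}
If $\abs{\mu(k)}\leq1$ for all $k$, then
\[ \Bigl|\sum\nolimits'_k\mu(k)\Bigl\langle f,\sum_{i\neq l}(b_1e_kb_2)^{(i)}(b_3e_{-k}b_4)^{(l)}f\Bigr\rangle\Bigr|\leq3\prod_{m=1}^4\bigl(\abs{b_m}_2\,n(b_m)\bigr)^{1/2}. \]
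\end{lemma}

\begin{proof}
Let $c^*$ and $c$ be the creation and annihilation operators, and let $\delta_{x\sigma}$ be the point mass at position $x$ and spin $\sigma$. Then
\[ \dG(b'e_kb)=\int e^{ik\cdot x}\sum_\sigma c^*(b'\delta_{x\sigma})\,c(\bar b\delta_{x\sigma})\dd x . \]
For fermions, $\norm{c^*(b'\delta_{x\sigma})}\leq\abs{b'}_2$. Parseval's identity therefore gives
\[ \sum\nolimits'_k\norm{\dG(b'e_kb)f}^2\leq2\abs{b'}_2^2\sum_\sigma\int\norm{c(\bar b\delta_{x\sigma})f}^2\dd x=2\abs{b'}_2^2\,n(b)^2 . \]
Put $A=b_1e_kb_2$ and $B=b_3e_{-k}b_4$, and write $\sum_{i\neq l}A^{(i)}B^{(l)}=\dG(A)\dG(B)-\dG(AB)$. By Cauchy--Schwarz, the first term contributes at most $2\abs{b_2}_2\abs{b_3}_2n(b_1)n(b_4)$. The operator $\sum'_k\mu(k)AB$ is a multiplier of modulus at most $\abs{b_2}_2\abs{b_3}_2\abs{b_1b_4}$. The whole expression is thus at most $3\abs{b_2}_2\abs{b_3}_2n(b_1)n(b_4)$. Exchanging $A$ and $B$ gives the bound $3\abs{b_1}_2\abs{b_4}_2n(b_2)n(b_3)$. Take the geometric mean of the two.
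\end{proof}

For $\Lambda\geq1$, define the weights
\[ \mathsf m=\langle p/\Lambda\rangle,\qquad K=\mathsf m^{-\alpha},\qquad \KK=\Gamma(K). \]
Let $s_a$ and $j_a$ be the Hermitian and anti-Hermitian parts of $\widetilde\phi_a=K\phi_aK^{-1}$.

\begin{proposition}[Commutator terms]\label{prop:pair}
We have
\begin{equation}\label{eq:pair}
\sum_a\widetilde\phi_a^*\widetilde\phi_a\leq C\Lambda\,\mathsf m^2,\qquad
\pm\sum_a\sum_{i\neq l}j_a^{(i)}j_a^{(l)}\leq C\Lambda\,\dG(\mathsf m^2).
\end{equation}
\end{proposition}

\begin{proof}
The first operator is a multiplier bounded by $K(p)^{-2}\sum'_k\widehat w(k)K(p+k)^2$. By \eqref{eq:what}, the terms with $\abs k\leq\Lambda$ sum to at most $C\Lambda$. The others sum to at most
\[ C\Lambda^{-2}\sum\nolimits'_k\bigl(\mathsf m(k)^{-2-2\alpha}+\mathsf m(p+k)^{-2-2\alpha}\bigr)\leq C\Lambda, \]
because $\alpha>1/2$. Since $K^{-2}\leq\mathsf m^2$, the first bound follows.

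For the second bound, write $\sum_aj_a\otimes j_a=\sum'_k\widehat w(k)\,\mathsf j_k\otimes\mathsf j_{-k}$, with $\mathsf j_k=\frac12(Ke_kK^{-1}-K^{-1}e_kK)$. The operator $\mathsf j_k$ sends $p$ to $p'=p+k$ with amplitude
\[ \frac{\mathsf m(p)^{2\alpha}-\mathsf m(p')^{2\alpha}}{2\,\mathsf m(p)^\alpha\mathsf m(p')^\alpha}. \]
We use $\mathsf m(p)^2-\mathsf m(p')^2=-\Lambda^{-2}k\cdot(p+p')$ and
\[ x^\alpha-y^\alpha=\frac{\sin\pi\alpha}\pi\,(x-y)\int_0^\infty\frac{\tau^\alpha\dd\tau}{(x+\tau)(y+\tau)} . \]
With $r_\tau=P\,\mathsf m^{-\alpha}(\mathsf m^2+\tau)^{-1}$ and $r_{\tau,q}=r_\tau p_q/\Lambda$, these give
\begin{equation}\label{eq:jk}
\mathsf j_k=-\frac{\sin\pi\alpha}{2\pi\Lambda}\sum_{q=1}^3k_q\int_0^\infty\tau^\alpha\bigl(r_\tau e_kr_{\tau,q}+r_{\tau,q}e_kr_\tau\bigr)\dd\tau .
\end{equation}

If $\abs b\leq1$ and $b$ is supported in the shell $J\leq\mathsf m<2J$, then $\abs b_2\leq C(J\Lambda)^{3/2}$ and $n(b)\leq J^{-1}n(\mathsf m)$. Decompose each multiplier in Lemma~\ref{lem:pauli} into the shells $J=1,2,4,\dots$. The expression in that lemma is then at most
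\[ C\Lambda^3\,n(\mathsf m)^2\prod_{m=1}^4[b_m],\qquad [b]=\sum_JJ^{1/4}\sup_{J\leq\mathsf m<2J}\abs b . \]
Summing geometric series gives $[r_\tau]\leq C(1+\tau)^{-1}$ and $[r_{\tau,q}]\leq C(1+\tau)^{-3/8-\alpha/2}$. Hence $\int_0^\infty\tau^\alpha[r_\tau][r_{\tau,q}]\dd\tau\leq C$, because $\alpha<3/4$. Insert \eqref{eq:jk} for both factors, and note that $\widehat w(k)k_qk_{q'}$ is bounded by \eqref{eq:what}. The expectation of the pair sum in $f$ is at most $C\Lambda^{-2}\Lambda^3n(\mathsf m)^2$ in modulus.
\end{proof}

\subsection{The weighted inequality}

For an operator $\HH$, define a linear map on operators by
\[ \mathcal G[\HH](A)=-\HH A-A\HH^*+\sum_aF_aAF_a . \]
Its adjoint for the trace pairing is $\mathcal G[\HH^*]$.

\begin{proposition}[Weighted Coulomb inequality]\label{prop:drift}
There is $\Lambda_0\geq2$, depending only on $z,d_0,\alpha$, such that for $\Lambda\geq\Lambda_0$ and $\HH\in\{\HH(t),\HH(t)^*\}$,
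\[ \mathcal G[\HH^*](\KK^2)\leq\KK\Bigl(-\dG\bigl(\tfrac34p^2+2U\bigr)+C\Lambda N\Bigr)\KK . \]
\end{proposition}

\begin{proof}
Write $\widetilde A=\KK A\KK^{-1}$, and similarly for one-body operators. Then $\widetilde F_a=S_a+J_a$ with $S_a=\dG(s_a)-c_a$ and $J_a=\dG(j_a)$. We have
\[ \widetilde F_a^*\widetilde F_a-\re\widetilde F_a^2=[S_a,J_a]-2J_a^2,\qquad \re\widetilde\phi_a^2=s_a^2+j_a^2,\qquad \widetilde\phi_a^*\widetilde\phi_a=s_a^2-j_a^2+[s_a,j_a]. \]
Together with \eqref{eq:square}, these identities give
\begin{align}
\KK^{-1}\mathcal G[\HH^*](\KK^2)\KK^{-1}&=-2\re\widetilde\HH+\sum_a\widetilde F_a^*\widetilde F_a\notag\\
&=2(E+D_M)-2\dG(\re\widetilde h)+\sum_a\dG(\widetilde\phi_a^*\widetilde\phi_a)-2\sum_a\sum_{i\neq l}j_a^{(i)}j_a^{(l)} .\label{eq:identity}
\end{align}
The first term is at most $CN$ by Lemma~\ref{lem:screen}. The last two are at most $C\Lambda N+C\Lambda^{-1}\dG(p^2)$ by \eqref{eq:pair}.

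It remains to estimate $\widetilde h$. Since $K$ commutes with $P$, we may do so before compressing. For a Lipschitz function $g$, the heat kernel gives $\norm{[e^{-\tau p^2},g]}\leq C\sqrt\tau\norm[\infty]{\nabla g}$. The formula $K^{-1}=c_\alpha\int_0^\infty(1-e^{-\tau\mathsf m^2})\tau^{-1-\alpha/2}\dd\tau$ then yields
\begin{equation}\label{eq:comm}
\norm{[K^{-1},g]}\leq C\norm[\infty]{\nabla g},\qquad\text{and so}\qquad \norm{KgK^{-1}-g}\leq C\norm[\infty]{\nabla g}.
\end{equation}
Apply this to $U$, $\nabla U$, $\Delta U$ and $\abs{\nabla U}^2$ in \eqref{eq:h}. By Lemma~\ref{lem:screen}, also
\[ \abs{\langle u,Kv_\ell K^{-1}u\rangle}\leq\norm{v_\ell Ku}\norm{K^{-1}u}\leq C\norm[H^1]u\norm[H^\alpha]u . \]
Since $\alpha<1$, Young's inequality gives $2\re\widetilde h\geq\frac78p^2+2U-C$. Choose $\Lambda_0$ so that the remaining coefficient $C/\Lambda$ of $\dG(p^2)$ is at most $1/8$.
\end{proof}

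\section{A Barron-norm gain for the propagator}\label{sec:gain}

We write the propagator of $\HH(t)$ as an average of maps that preserve determinants. Its norm from $L^2$ to $\SB^0$ is then controlled by the trace of a second moment. Proposition~\ref{prop:drift} bounds the operator norm of that moment, and an entropy argument bounds its trace.

Let $\mathcal U$ be the solution operator of $\dot u=-\HH(t)u$ from time $0$ to time $1$. Let $A(t)$ solve $\dot A=\mathcal G[\HH(t)](A)$ with $A(0)=1$.

\begin{lemma}[Random determinants]\label{lem:HS}
The flows generated by $\mathcal G[\HH(t)]$ and by $\mathcal G[\HH(T-t)^*]$ preserve positivity, and $A(t)>0$. Moreover,
\[ \mathcal U\mathcal U^*\leq A(1),\qquad \norm[\SB^0]{\mathcal Uf}\leq(\tr A(1))^{1/2}\norm f . \]
\end{lemma}

\begin{proof}
By \eqref{eq:square}, $\HH(t)=\frac12\sum_aF_a^2+\HH_1(t)$, where $\HH_1(t)$ is a one-body operator plus a scalar. With independent standard Gaussians $g_a$, put
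\[ W_{t,\tau}=e^{-\tau\HH_1(t)}\prod_ae^{i\sqrt\tau g_aF_a}. \]
Each factor is a scalar multiple of some $\Gamma(B)$, so it maps determinants to determinants. Taylor expansion gives
\[ \Ex W_{t,\tau}=1-\tau\HH(t)+O(\tau^2),\qquad \Ex\,W_{t,\tau}BW_{t,\tau}^*=B+\tau\mathcal G[\HH(t)](B)+O(\tau^2). \]
Let $W$ be the time-ordered product of independent such factors over $[0,1]$, with step $\tau$. In our finite-dimensional space, $\Ex W\to\mathcal U$ and $\Ex WW^*\to A(1)$ as $\tau\to0$. The inequality $(\Ex W)(\Ex W)^*\leq\Ex WW^*$ gives $\mathcal U\mathcal U^*\leq A(1)$. The same construction works on subintervals and for the adjoint family. It proves the positivity statements, since propagators are invertible.

Expand $f=\sum_Sf_S\Phi_S$ in an orthonormal basis of determinants. Then
\[ \norm[\SB^0]{\Ex Wf}\leq\sum_S\abs{f_S}\,\Ex\norm{W\Phi_S}\leq\norm f\,(\tr\Ex WW^*)^{1/2}. \]
Let $\tau\to0$.
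\end{proof}

\begin{theorem}[Propagator gain]\label{thm:gain}
For all $f\in\bigwedge^N\operatorname{Ran}P$,
\[ \norm[\SB^0]{\mathcal Uf}+\norm{\Gamma(\langle p\rangle^\alpha)\mathcal Uf}\leq C^N\norm f . \]
\end{theorem}

\begin{proof}
For $0<T\leq1$, let $\KK_t$ be the weight with $\Lambda=\Lambda_0(T-t)^{-1/2}$. Thus $\KK_t\leq1$ and $\KK_T=1$. Differentiation gives $\partial_t\KK_t^2\leq\frac14\dG(p^2)\KK_t^2$. Put $\HH_0=\dG(\frac12p^2+2U)\geq0$. If $B(t)\geq0$ evolves by either flow in Lemma~\ref{lem:HS}, Proposition~\ref{prop:drift} gives
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\tr(\KK_tB\KK_t)\leq\tr\Bigl[\bigl(-\HH_0+CN(T-t)^{-1/2}\bigr)\KK_tB\KK_t\Bigr].
\end{equation}

\emph{The operator norm.} Let $B$ solve $\dot B=\mathcal G[\HH(T-t)^*](B)$ with $B(0)\geq0$. Then $\tr(B(T-t)A(t))$ is constant in $t$. Dropping $\HH_0$ in \eqref{eq:ode} and integrating, we obtain
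\[ \tr(B(0)A(T))=\tr B(T)\leq e^{CN}\tr(B(0)\KK_0^2). \]
Since $B(0)$ is arbitrary,
\begin{equation}\label{eq:opnorm}
A(T)\leq e^{CN}\KK_0^2\leq e^{CN}\qquad(0<T\leq1).
\end{equation}
For $T=1$, Lemma~\ref{lem:HS} gives $\norm{\KK_0^{-1}\mathcal U}\leq e^{CN}$. As $\langle p\rangle\leq\Lambda_0\langle p/\Lambda_0\rangle$, the mixed Sobolev bound follows.

\emph{The trace.} Keep $T=1$ and put
\[ y(t)=\log\tr(\KK_tA(t)\KK_t),\qquad \varrho(t)=e^{-y(t)}\KK_tA(t)\KK_t . \]
By \eqref{eq:opnorm}, the density matrix $\varrho$ has norm at most $e^{CN-y}$. Its entropy is therefore at least $y-CN$. The Gibbs variational principle at inverse temperature $t$ gives
\[ t\tr(\varrho\HH_0)\geq y-CN-\log\tr e^{-t\HH_0}. \]
Compression only raises eigenvalues. By the Golden--Thompson inequality, the one-body partition function is therefore at most
\[ 2\sum\nolimits'_pe^{-tp^2/2}\int e^{-2tU}\dd x\leq Ct^{-3/2}L\int_{\R^3}e^{-2t\abs x^{1/8}}\dd x\leq CNt^{-26}. \]
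Hence $\tr e^{-t\HH_0}\leq(CNt^{-26})^N/N!\leq(Ct^{-26})^N$. Now \eqref{eq:ode}, applied to $A$, yields
\[ (ty)'\leq y-t\tr(\varrho\HH_0)+CN(1-t)^{-1/2}\leq CN\bigl(1+\abs{\log t}+(1-t)^{-1/2}\bigr). \]
The function $ty$ vanishes at $t=0$, and the right-hand side is integrable. Thus $\log\tr A(1)=y(1)\leq CN$, and Lemma~\ref{lem:HS} gives the $\SB^0$ bound.
\end{proof}

\section{Localization of the electrons}\label{sec:loc}

Theorem~\ref{thm:gain} will be applied to $e^{2\UU}\psi$, so we need to bound this function by $C^N$. We show that the energy can be lowered by moving distant electrons towards the nuclei. The first step inserts classical electrons into an arbitrary state at a small kinetic cost. The second chooses their positions by potential theory.

We work on $\R^3$ again, put $w(x)=\abs x^{-1}$, and let $r\geq r_0$, where $r_0$ is large depending on $z$ and $d_0$.

\begin{lemma}[Insertion]\label{lem:insert}
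Let $Y=(y_1,\dots,y_k)$ with $\ds(y_i)\geq r^{5/8}$. On antisymmetric functions of the remaining $N-k$ variables $X$,
\[ -\tfrac12\Delta_X+V(Y,X)\geq E-Ck/r . \]
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt r$. First let the $y_i$ be arbitrary distinct points away from the nuclei. Let $3\delta_i(X)$ be the minimum of $\kappa$ and the distances from $y_i$ to the nuclei, the other $y_l$, and the points of $X$. Fix a real, radial, normalized $u\in C_c^\infty(B(0,1))$ and put $u_\delta=\delta^{-3/2}u(\cdot/\delta)$. For an antisymmetric $f\in H^1$, consider
\[ g(x_1,\dots,x_k,X)=f(X)\prod_{i=1}^ku_{\delta_i(X)}(x_i-y_i), \]
with the new spins fixed. On the support of $g$, the electron closest to $y_i$ is $x_i$. The distinct terms in the antisymmetrization of $g$ therefore have disjoint supports, so $\langle g,Hg\rangle\geq E\norm g^2=E\norm f^2$.

By Newton's theorem, integrating $V$ over $x_1,\dots,x_k$ gives $V(Y,X)$. Since $\int u_\delta\,\partial_\delta u_\delta=0$, there are no cross terms in the kinetic energy. Since $\abs{\nabla_X\delta_i}\leq1$, the extra kinetic energy is at most $C\sum_i\delta_i^{-2}$, which is integrable against $\abs f^2$ by Hardy's inequality. Hence
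\begin{equation}\label{eq:insert}
-\tfrac12\Delta_X+V(Y,X)+C\sum_i\delta_i^{-2}\geq E .
\end{equation}
With $q(x)=\abs x^{-2}\mathbf 1_{\abs x<\kappa}$, we have $\delta_i^{-2}\leq9/r+9\sum q(y_i-\,\cdot\,)$, the sum running over all other electrons and all nuclei.

Now average \eqref{eq:insert} over independent displacements of the $y_i$ with probability density
\[ \sigma=(4\pi\kappa^2)^{-1}w_\kappa,\qquad w_\kappa(x)=e^{-\abs x/\kappa}/\abs x . \]
We have $\sigma*w=w-w_\kappa$. Also $\sigma*q\leq C\kappa^{-1}w_\kappa$, as one checks for $\kappa=1$ and extends by scaling. For a fixed constant $C_1$ and large $r_0$, it follows that
\[ \sigma*(w+C_1q)\leq w,\qquad \sigma*\sigma*(w+C_1q)\leq w . \]
So the averaging absorbs the $q$ terms between electrons. Each nucleus contributes an error of at most $(z+1)w_\kappa(y_i-R_\nu)$. If $\ds(y_i)\geq\kappa^{5/4}$, then \eqref{eq:adm} bounds the sum of these errors by $C\kappa^2\exp(-\kappa^{1/4}/2)\leq C/r$.
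\end{proof}

Let $\mathcal N_r(x)$ be the number of indices $i$ with $\ds(x_i)\geq r$.

\begin{proposition}[Cost of distant electrons]\label{prop:far}
For $r\geq r_0$,
\[ H-E\geq c\,\frac{\mathcal N_r^2}{Nr^{5/8}}-C\,\frac Nr . \]
\end{proposition}

\begin{proof}
Put $r_1=r^{5/8}\leq r/8$ and $\Omega=\{\ds\leq r_1\}$, a union of $L$ balls. We use standard facts of potential theory \cite{Land}. The capacity $\mathsf c$ of $\Omega$ is at most $Lr_1$. The equilibrium probability measure $\mu$ lives on $\partial\Omega$ and satisfies $w*\mu=(1-m)/\mathsf c$, where $0\leq m\leq1$, $m=0$ on $\Omega$, and $m$ is harmonic outside $\Omega$. For $x\notin\Omega$, the harmonic measure $\beta_x$ on $\partial\Omega$ has mass $1-m(x)$, and
\[ w*\beta_x(x')=w(x-x')-G(x,x'). \]
Here $G\geq0$ is the symmetric Green function of the complement, extended by zero to $\Omega$.

Suppose that $\ds(x_i)\geq r/2$ for $i=1,\dots,k$, and put $m_i=m(x_i)$. Replace these $x_i$ by independent random points $y_i\in\partial\Omega$ with laws $\beta_{x_i}+m_i\mu$. The expected potential energy changes as follows.
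\begin{itemize}[leftmargin=1.8em]
\item The attraction of $x_i$ to the nuclei changes by $-Nm_i/\mathsf c$. Here neutrality is used.
\item Its repulsion from an unmoved electron increases by at most $m_i/\mathsf c$.
\item The repulsion of a moved pair changes by $-G(x_i,x_l)+(m_i+m_l-m_im_l)/\mathsf c$.
\end{itemize}
Adding these and using $m_i^2\leq m_i$, we find
\begin{equation}\label{eq:move}
V(x_1,\dots,x_k,X)-\Ex V(Y,X)\geq\sum_{i<l\leq k}G(x_i,x_l)+\frac1{2\mathsf c}\Bigl(\sum_im_i\Bigr)^2 .
\end{equation}

Let $\eta$ be the sum of the uniform probability measures on the spheres of radius $r/4$ about $x_1,\dots,x_k$. Since $G$ is superharmonic in each variable and $G\leq w$,
\[ G(\eta,\eta):=\iint G\dd\eta\dd\eta\leq2\sum_{i<l}G(x_i,x_l)+4k/r . \]
Let $\zeta=\min\{1,(2-\ds/r_1)_+\}$. The function $g=1-m-\zeta$ vanishes on $\Omega$ and at infinity, and it equals $1-m$ on the support of $\eta$. Dirichlet's principle gives $\int\abs{\nabla g}^2\leq4\int\abs{\nabla\zeta}^2\leq CLr_1$. By the mean value property and Cauchy--Schwarz,
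\[ \Bigl(\sum_i(1-m_i)\Bigr)^2=\Bigl(\int g\dd\eta\Bigr)^2\leq\frac{G(\eta,\eta)}{4\pi}\int\abs{\nabla g}^2\leq CLr_1\,G(\eta,\eta). \]
One of $\sum_im_i$ and $\sum_i(1-m_i)$ is at least $k/2$. So the right-hand side of \eqref{eq:move} is at least $ck^2/(Nr_1)-2k/r$.

Choose Lipschitz functions with $\chi_0^2+\chi_1^2=1$ and $\abs{\nabla\chi_0}+\abs{\nabla\chi_1}\leq C/r$, such that $\chi_1=0$ for $\ds\leq r/2$ and $\chi_1=1$ for $\ds\geq r$. Apply the IMS localization formula with the functions
\[ J_S=\prod_{i\in S}\chi_1(x_i)\prod_{i\notin S}\chi_0(x_i),\qquad S\subset\{1,\dots,N\}. \]
The localization error is at most $CN/r^2$. If $f$ is antisymmetric, then $J_Sf$ is antisymmetric in the variables outside $S$. Drop the kinetic energy of the variables in $S$, and use \eqref{eq:move} together with Lemma~\ref{lem:insert} averaged over $Y$. This gives
\[ \langle J_Sf,(H-E)J_Sf\rangle\geq\Bigl(\frac{c\abs S^2}{Nr_1}-\frac{CN}r\Bigr)\norm{J_Sf}^2 . \]
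Wherever $J_S\neq0$ we have $\abs S\geq\mathcal N_r$. Summing over $S$ proves the claim.
\end{proof}

\begin{corollary}[Uniform localization]\label{cor:loc}
We have $\norm{e^{2\UU}\psi}\leq C^N$.
\end{corollary}

\begin{proof}
Put $F=\sqrt r\sum_i\min\{1,(\ds(x_i)/r-1)_+\}$. Then $\sqrt r\,\mathcal N_{2r}\leq F\leq\sqrt r\,\mathcal N_r$ and $\abs{\nabla F}^2\leq N/r$. For $g=e^F\psi$, the eigenvalue equation gives
\[ \langle g,(H-E)g\rangle=\tfrac12\norm{\abs{\nabla F}g}^2\leq\frac N{2r}\norm g^2 . \]
By Proposition~\ref{prop:far}, the mean of $\mathcal N_r$ in the state $g/\norm g$ is at most $CNr^{-3/16}$. Jensen's inequality applied to $1=\langle g,e^{-2F}g\rangle$ shows that $\log\norm g^2$ is at most the mean of $2F$ in that state. Therefore
\begin{equation}\label{eq:moment}
\langle\psi,\exp(2\sqrt r\,\mathcal N_{2r})\psi\rangle\leq\exp(CNr^{5/16}).
\end{equation}
Let $r_j=2^jr_0$ and $\theta_j=2(4r_j)^{1/8}r_j^{-1/2}$, and enlarge $r_0$ so that $\sum_{j\geq0}\theta_j\leq1$. Then
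\[ 4\UU\leq CN+\sum_j\theta_j\cdot2\sqrt{r_j}\,\mathcal N_{2r_j}. \]
H\"older's inequality and \eqref{eq:moment} give $\langle\psi,e^{4\UU}\psi\rangle\leq\exp\bigl(CN+CN\sum_jr_j^{-1/16}\bigr)\leq C^N$.
\end{proof}

\section{Proof of the ground-state theorems}\label{sec:proof}

We remove the two cutoffs from Theorem~\ref{thm:gain}. One application of the free resolvent then raises the Sobolev order from $0$ to any $s<1$.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}, and of Theorem~\ref{thm:main} for $s=0$]
It suffices to take $\alpha\in(1/2,3/4)$. For fixed $\ell$, the forms $\HH_\ell(t)$ are bounded on $H^1$ and coercive after a shift. As $M\to\infty$, the Galerkin solutions therefore converge weakly, at time $1$, to the solution of $\dot u=-\HH_\ell(t)u$ \cite[Chapter~3]{LM}. Both bounds in Theorem~\ref{thm:gain} describe weakly closed sets, so they hold for the corresponding solution operator $\mathcal U_\ell$.

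Let $\chi_\ell=\chi(\cdot/\ell)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=1$ near $0$, and $\chi=0$ for $\abs x\geq1/5$. For large $\ell$, the periodic and nonperiodic versions of $H$ and $U$ agree on the support of $\Gamma(\chi_\ell)$. The function $u_\ell(t)=e^{(2-t)\UU}\Gamma(\chi_\ell)\psi$ thus satisfies
\[ \dot u_\ell+\HH_\ell(t)u_\ell=e^{(2-t)\UU}\bigl[-\tfrac12\Delta,\Gamma(\chi_\ell)\bigr]\psi . \]
For a fixed molecule, $\psi$ and $\nabla\psi$ decay exponentially in $L^2$ \cite{Agmon}. Hence the right-hand side tends to zero in $L^2$, uniformly in $t$. By Hardy's inequality, $\re\HH_\ell(t)$ is bounded below independently of $\ell$. Duhamel's formula now shows that
\[ g_\ell:=\mathcal U_\ell u_\ell(0)\longrightarrow e^{\UU}\psi\quad\text{in }L^2(\R^{3N}). \]

By Corollary~\ref{cor:loc}, $\norm{u_\ell(0)}\leq C^N$. Hence $\norm[\SB^0]{g_\ell}\leq C^N$, and the same bound holds for $e^{\UU}\psi$. Applying the contraction $\Gamma(e^{-U})$ gives $\norm[\SB^0]\psi\leq C^N$.

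For a test function $\zeta$ we also have $\abs{\langle\zeta,g_\ell\rangle}\leq C^N\norm{\Gamma(\langle p\rangle^{-\alpha})\zeta}$, with the norm taken on the torus. The square of this norm is a Riemann sum for the corresponding integral over $\R^{3N}$. Letting $\ell\to\infty$ gives $\norm{\Gamma(\langle p\rangle^\alpha)e^{\UU}\psi}\leq C^N$. Finally, \eqref{eq:comm} holds on $\R^3$ with the same proof and gives $\norm{\langle p\rangle^\alpha e^{-U}\langle p\rangle^{-\alpha}}\leq C$. This removes the weight $e^{\UU}$.
\end{proof}

The next lemma is the determinantal counterpart of the resolvent estimates in \cite[Lemma~4.2]{Y25} and \cite[Section~4]{MY26}.

\begin{lemma}[Resolvent gain]\label{lem:res}
For $0\leq s<1$, the operator $(1-\frac12\Delta)^{-1}(E+1-V)$ maps $\SB^0$ to $\SB^s$ with norm at most $CN^3/(1-s)$.
\end{lemma}

\begin{proof}
By Hardy's inequality the operator is bounded from $L^2$ to $H^1$. So it suffices to apply it to $\Phi=u_1\wedge\dots\wedge u_N$ with orthonormal orbitals. We claim that
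\begin{equation}\label{eq:heatV}
\norm[\SB^0]{e^{\tau\Delta/4}V\Phi}\leq CN^2\tau^{-1/2}.
\end{equation}
The nuclear part is a sum of $N$ determinants, each with one orbital multiplied by the nuclear potential. After smoothing, each has norm at most $CN\tau^{-1/2}$, by the dual of Hardy's inequality. The pair part is, in the sense of distributions,
\[ \frac1{2\pi^2}\sum_{i<l}\int u_1\wedge\dots\wedge e_ku_i\wedge\dots\wedge e_{-k}u_l\wedge\dots\wedge u_N\,\frac{\mathrm dk}{\abs k^2}. \]
For a normalized orbital $u$,
\[ \int\norm{e^{\tau\Delta/4}e_ku}^2\frac{\mathrm dk}{\abs k^2}\leq\sup_p\int e^{-\tau\abs{p+k}^2/2}\frac{\mathrm dk}{\abs k^2}\leq C\tau^{-1/2}. \]
Cauchy--Schwarz in $k$ proves \eqref{eq:heatV}.

Now write $(1-\frac12\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Delta/4}e^{\tau\Delta/4}\dd\tau$. The outer heat operator preserves determinants, so it maps $\SB^0$ to $\SB^s$ with norm at most $C(1+\tau^{-s/2})$. Since $\abs E\leq CN^3$, the required norm is at most
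\[ CN^3\int_0^\infty e^{-\tau}(1+\tau^{-s/2})(1+\tau^{-1/2})\dd\tau\leq\frac{CN^3}{1-s}.\qedhere \]
\end{proof}

The ground state is a fixed point of the operator in Lemma~\ref{lem:res}. Theorem~\ref{thm:main} therefore follows from the case $s=0$.

\section{Proofs of the sharpness results}\label{sec:sharp}

We use clusters of $L=N/2$ widely separated helium atoms. Let $\phi$ be the normalized helium ground state. It is simple and isolated, and is the product of a spin singlet and a positive function $\phi_0$ on $\R^6$. Let $\Psi$ be the exterior product of the translates of $\phi$ to $R_1,\dots,R_L$.

\begin{lemma}[Dissociation]\label{lem:diss}
Fix $L$. As the minimal nuclear distance tends to infinity, $\norm{\psi-\Psi}\to0$ for a suitable choice of the phase of $\psi$.
\end{lemma}

\begin{proof}
Let $E_n$ be the lowest energy of $n$ electrons around one nucleus of charge $2$. Then $E_0=0$, $E_1=-2$ and $-4\leq E_2\leq-11/4$. Liang \cite{Liang} proved that $E_3=E_2$. Lieb's bound \cite{Lieb} gives $E_n=E_4$ for $n\geq4$. Summing the three-electron Hamiltonian over the four triples of four electrons gives $3E_4\geq4E_3$. Hence $E_n+0.7n$ has its unique minimum at $n=2$.

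It follows that, subject to $\sum_\nu n_\nu\leq2L$, the sum $\sum_\nu E_{n_\nu}$ is minimal only if all $n_\nu=2$. Use the IMS formula to localize each electron near one nucleus or far from all of them. The localization errors and the interactions between atoms tend to zero, and $E\leq LE_2+o(1)$. So $\psi$ concentrates in the channel with all $n_\nu=2$. There it converges to $\Psi$, because $E_2$ is simple and isolated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) The function $\phi$ is not a determinant. Otherwise $\phi_0$ would be a positive product, and the eigenvalue equation would make $\abs{x_1-x_2}^{-1}$ a sum of one-body functions. Approximate $\phi$ by a normalized, compactly supported function
\[ \phi'=\sum_ka_k\,u_{2k-1}\wedge u_{2k},\qquad a_1\geq a_2\geq\dots\geq0, \]
with orthonormal $u_j$. For close approximations, $a_1$ stays in a fixed compact subset of $(0,1)$. Let $\Psi_L'$ be the exterior product of the translates of $\phi'$. For large separations these have disjoint supports, and by Lemma~\ref{lem:diss} we can arrange $\abs{\langle\Psi_L',\psi\rangle}\geq1/2$.

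Let $\Phi$ be a normalized determinant. Let $p_k$ be the probability, in the state $\Phi$, that the occupied orbitals in the region of the last atom are exactly $u_{2k-1}$ and $u_{2k}$. Annihilating these two orbitals and restricting to the complement of that region leaves a determinant $\Phi_k$ of norm $\sqrt{p_k}$. Moreover,
\[ \langle\Psi_L',\Phi\rangle=\sum_ka_k\langle\Psi_{L-1}',\Phi_k\rangle . \]
By Wick's theorem, the occupation numbers $n_1,n_2$ of $u_1,u_2$ satisfy
\[ p_1\leq\langle n_1n_2\rangle\leq\langle n_1\rangle\langle n_2\rangle\leq\Bigl(1-\sum_{k\geq2}p_k\Bigr)^2 . \]
Hence
\[ \sum_ka_k\sqrt{p_k}\leq\max_{0\leq x\leq1}\Bigl(a_1x+\sqrt{(1-a_1^2)(1-x)}\Bigr)\leq\theta<1, \]
with $\theta$ independent of $L$. Induction gives $\abs{\langle\Psi_L',\Phi\rangle}\leq\theta^L$, so $\norm[\SB^0]\psi\geq\theta^{-L}/2$. If $f$ is a combination of $n$ orthonormal determinants and $\norm{f-\psi}\leq1/4$, then $1/4\leq\abs{\langle\Psi_L',f\rangle}\leq\frac54\sqrt n\,\theta^L$. This proves (i) for all sufficiently large separations.

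(ii) Ming and Yu \cite[Section~6]{MY26} show that there are $\chi\in C_c^\infty(\R^6)$ and $k_0\in\R^3$ with
\[ \abs{\widehat{\chi\phi_0}(k_0+k,k_0-k)}\geq c\abs k^{-4}\qquad\text{for large }\abs k . \]
Put $b=L^{1/100}$ and $\kappa=bL^{1/3}$. Choose $k_1,\dots,k_L$ with mutual distances at least $3b$ and $\kappa\leq\abs{k_m}\leq C\kappa$. Let $B_m^\pm$ be the ball of radius $b$ about $k_0\pm k_m$. The function $\widehat{\chi\phi_0}$ is a multiple of $\widehat\chi*\widehat\phi_0$, and $\widehat\chi$ is bounded and rapidly decreasing. For large $L$, therefore,
\begin{equation}\label{eq:mass}
\int_{B_m^+\times B_m^-}\abs{\widehat\phi_0}\geq c\kappa^{-4}.
\end{equation}

Write $\xi_i$ and $\eta_i$ for the momenta of the up and down electrons. Up to a sign,
\[ \widehat{\Psi_\sigma}=\frac1{\sqrt{(2L)!}}\sum_{\pi,\pi'}\operatorname{sgn}(\pi\pi')\prod_\nu\widehat\phi_0(\xi_{\pi\nu},\eta_{\pi'\nu})\,e^{-iR_\nu\cdot\xi_{\pi\nu}}e^{-iR_\nu\cdot\eta_{\pi'\nu}} . \]
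Choose the $R_\nu$ independently and uniformly in a cube whose side tends to infinity. For almost every $(\xi,\eta)$, the $2L^2$ phases converge in law to independent uniform variables on the unit circle. The sum is a homogeneous polynomial of degree $2L$ in these variables, with distinct monomials. For such a polynomial the $L^1$ norm is at least $2^{-L}$ times the $L^2$ norm \cite{Bay}. Fix a permutation $\tau$, and keep in the $L^2$ norm only the $L!$ terms with $\pi'=\tau\pi$. This gives
\[ \lim\Ex\abs{\widehat{\Psi_\sigma}(\xi,\eta)}\geq4^{-L}(L!)^{-1/2}\prod_i\abs{\widehat\phi_0(\xi_i,\eta_{\tau i})} . \]

There are $(L!)^2$ disjoint sets on which the $\xi_i$ occupy the balls $B_m^+$ and the $\eta_i$ occupy the balls $B_m^-$, one in each ball. Let $\mathcal O$ be their union. On each set choose the matching $\tau$. Fatou's lemma and \eqref{eq:mass} give
\[ \liminf\Ex\int_{\mathcal O}\abs{\widehat{\Psi_\sigma}}\geq c^L(L!)^{3/2}\kappa^{-4L}\geq L^{L/8} \]
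for large $L$, since $\frac32-\frac43-\frac4{100}>\frac18$. The set $\mathcal O$ is bounded, so the integrals are bounded uniformly in the positions. The minimal separation tends to infinity in probability. By Lemma~\ref{lem:diss}, there are thus configurations with arbitrarily large separation for which $\int_{\mathcal O}\abs{\widehat{\psi_\sigma}}\geq\frac12L^{L/8}$. This exceeds $N^{N/20}$ for large $N$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Over admissible molecules with $z\geq2$, the worst-case determinantal Barron norm of a ground state grows exponentially in $N$, while the spectral Barron norms grow superexponentially. The upper bounds separate the size of the molecule from the accuracy: the cost of reaching the complete basis set limit is $2^{O(N)}$ times a fixed power of $1/\varepsilon$.

We have not tried to make the constant $C$ small, and the algorithm is not meant to be practical. It would be useful to find the best base of the exponential and to treat ions and excited states. The lower bounds concern determinants and plane waves. They leave open which classes of molecules admit polynomial-size descriptions by Jastrow factors or deep networks.

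\appendix
\section{Approximation corollaries}\label{app}

Hardy's inequality and the eigenvalue equation give $\norm[H^2]\psi\leq CN^C$ and
\begin{equation}\label{eq:energy}
\langle f,(H-E)f\rangle=\langle f-\psi,(H-E)(f-\psi)\rangle\leq CN^3\norm[H^1]{f-\psi}^2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Let $1-s=1/\log(en)$. Maurey's sampling lemma \cite[Lemma~1]{Barron}, in the Hilbert space $H^s$, gives a sum $g_n$ of $n$ determinants with $\norm[H^s]{\psi-g_n}\leq2n^{-1/2}\norm[\SB^s]\psi$. The function $\psi_n=e^{\Delta/n}g_n$ is again such a sum, and
\[ \norm[H^1]{\psi-\psi_n}\leq Cn^{-1/2}\norm[H^2]\psi+Cn^{(1-s)/2}\norm[H^s]{\psi-g_n}. \]
Since $n^{1-s}\leq e$, Theorem~\ref{thm:main} gives the first assertion. The second follows from \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
We use a hyperbolic cross, as in \cite{Y10,GH}. Take an orthonormal Daubechies basis $(u_\lambda)$ of $L^2(\R^3;\mathbb C^2)$, of class $C^3$, with levels $j_\lambda\geq0$ and dyadic centres $x_\lambda$. For $0\leq s\leq2$, the sum $\sum_\lambda4^{sj_\lambda}\abs{\langle u_\lambda,u\rangle}^2$ is comparable to $\norm[H^s]u^2$ \cite{Dau}. Put
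\[ \omega_\lambda=2^{2j_\lambda/3}\exp\bigl(\ds(x_\lambda)^{1/8}\bigr),\qquad \omega_S=\prod_{\lambda\in S}\omega_\lambda . \]
Apply the norm equivalence to smooth cutoffs of $u$ around each unit cube. Since $U$ has bounded derivatives, summing over the cubes gives
\[ \sum_\lambda\omega_\lambda^2\abs{\langle u_\lambda,u\rangle}^2\leq C\norm{\langle p\rangle^{2/3}e^Uu}^2 . \]
This operator inequality tensorizes. By Theorem~\ref{thm:mixed}, the coefficients $\psi_S$ of $\psi$ in the wavelet determinants satisfy $\sum_S\omega_S^2\abs{\psi_S}^2\leq C^N$.

Keep the determinants with $\omega_S\leq Y$. Since $\sum_\lambda\omega_\lambda^{-5}\leq CL\sum_j2^{-j/3}\leq CN$, the number of index sets of any size with $\omega_S\leq Y$ is at most
\begin{equation}\label{eq:count}
Y^5\prod_\lambda(1+\omega_\lambda^{-5})\leq e^{CN}Y^5 .
\end{equation}
The discarded part $g$ of $\psi$ has $\norm g\leq C^N/Y$. The norm equivalences for $s=1,2$ and Cauchy--Schwarz give
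\[ \norm[H^1]g^2\leq CN\norm g\norm[H^2]\psi\leq C^N/Y . \]
By \eqref{eq:energy}, the choice $Y=C^N/\varepsilon$ with a large $C$ proves the first assertion.

For the algorithm, replace each $\omega_\lambda$ by an integer within a factor $2$ of it; this only changes the constants. The relevant wavelets lie within distance $C(\log Y)^8$ of the nuclei and have $2^{j_\lambda}\leq CY^{3/2}$. The family counted in \eqref{eq:count} is closed under taking subsets, so it can be listed by adding one index at a time.

Each matrix element is a sum of $O(N^2)$ one- and two-electron integrals. The wavelets and their gradients are Lipschitz, and the cascade algorithm evaluates them to accuracy $\delta$ in time polynomial in $Y/\delta$. After capping the integrable Coulomb singularity, Riemann sums in at most six variables compute each integral to accuracy $\delta$. Their cost is polynomial in $Y/\delta$ and the input length. It suffices to take $\delta$ equal to $c\varepsilon N^{-2}$ divided by the dimension. Finally, the lowest eigenvalue of the resulting symmetric rational matrix can be approximated in time polynomial in its size and in $\log(1/\varepsilon)$. All these costs are $2^{O(N)}\varepsilon^{-O(1)}$, up to the stated polynomial factor.
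\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} N.~Abrahamsen and L.~Lin, \emph{Anti-symmetric Barron functions and their approximation with sums of determinants}, arXiv:2303.12856.
\bibitem{Agmon} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.
\bibitem{Barron} A.~R. Barron, \emph{Universal approximation bounds for superpositions of a sigmoidal function}, IEEE Trans. Inform. Theory 39 (1993), 930--945.
\bibitem{Bay} F.~Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. 136 (2002), 203--236.
\bibitem{Berry} D.~W. Berry, A.~Tikku, S.~Simon and R.~Babbush, \emph{Basis-set error bounds for first-quantised quantum simulation of chemistry}, arXiv:2610.35205.
\bibitem{Dau} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.
\bibitem{DS} E.~B. Davies and B.~Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.
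\bibitem{DK} B.~Dias and R.~K\"onig, \emph{Classical simulation of non-Gaussian fermionic circuits}, Quantum 8 (2024), 1350.
\bibitem{Ehr} V.~Ehrlacher, \emph{Cut-off Jastrow factors and spectral Barron regularity of Coulombic electronic wave functions}, arXiv:2607.02492.
\bibitem{GH} M.~Griebel and J.~Hamaekers, \emph{Sparse configuration interaction for the electronic Schr\"odinger equation revisited: complete basis set limit complexity and quantum-encoding impact}, arXiv:2606.20385.
\bibitem{Hub} J.~Hubbard, \emph{Calculation of partition functions}, Phys. Rev. Lett. 3 (1959), 77--78.
\bibitem{JC} O.~Juillet and Ph.~Chomaz, \emph{Exact stochastic mean-field approach to the fermionic many-body problem}, Phys. Rev. Lett. 88 (2002), 142503.
\bibitem{Kohn} W.~Kohn, \emph{Nobel Lecture: Electronic structure of matter---wave functions and density functionals}, Rev. Mod. Phys. 71 (1999), 1253--1266.
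\bibitem{KY} H.-C. Kreusler and H.~Yserentant, \emph{The mixed regularity of electronic wave functions in fractional order and weighted Sobolev spaces}, Numer. Math. 121 (2012), 781--802.
\bibitem{Land} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{Liang} H.~Liang, \emph{Absence of binding for the helium anion}, arXiv:2611.19370.
\bibitem{Lieb} E.~H. Lieb, \emph{Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A 29 (1984), 3018--3028.
\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem{Meng} L.~Meng, \emph{On the mixed regularity of $N$-body Coulombic wavefunctions}, ESAIM Math. Model. Numer. Anal. 57 (2023), 2257--2282.
\bibitem{MY25} P.~Ming and H.~Yu, \emph{Barron regularity of many particle Schr\"odinger eigenfunctions}, arXiv:2508.17722.
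\bibitem{MYJ} P.~Ming and H.~Yu, \emph{Sharp Barron regularity results for Coulombic many-electron wave functions}, arXiv:2608.22252.
\bibitem{MY26} P.~Ming and H.~Yu, \emph{Sharp mixed spectral Barron regularity of Coulombic many-electron wave functions}, arXiv:2609.00872.
\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\bibitem{Ons} L.~Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. 43 (1939), 189--196.
\bibitem{OAI1} OpenAI, \emph{QMA-hardness of continuum Coulomb energy with unit nuclear charges}, preprint, 2026, github.com/openai/math.
\bibitem{OAI2} OpenAI, \emph{Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms}, preprint, 2026, github.com/openai/math.
\bibitem{Y04} H.~Yserentant, \emph{On the regularity of the electronic Schr\"odinger equation in Hilbert spaces of mixed derivatives}, Numer. Math. 98 (2004), 731--759.
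\bibitem{Y10} H.~Yserentant, \emph{Regularity and Approximability of Electronic Wave Functions}, Lecture Notes in Math. 2000, Springer, 2010.
\bibitem{Y25} H.~Yserentant, \emph{The regularity of electronic wave functions in Barron spaces}, arXiv:2502.17950.
\bibitem{Zh} G.~M. Zhislin, \emph{Discussion of the spectrum of Schr\"odinger operators for systems of many particles}, Trudy Moskov. Mat. Obshch. 9 (1960), 81--120.
\end{thebibliography}

\end{document}
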